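\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dp}{\Delta^{+}}
\newcommand{\HN}{\textsc{Hybridization Number}}
\DeclareMathOperator{\spn}{span}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A one-rule kernelization for the hybridization number\\
of multiple nonbinary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\HN{} is the problem of deciding whether $t$ rooted phylogenetic trees on a
common leaf set can be displayed by one network with reticulation number at
most~$k$. Van Iersel, Kelk and Scornavacca proved that it has kernels with
$4k(5k)^t$ leaves and with $20k^2(\Dp-1)$ leaves, where $\Dp$ is the largest
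outdegree in the trees. We give a short, self-contained proof of both results
from a single rule that deletes one leaf at a time. The proof also lowers the
bounds to $4k(k+2)^t$ and $4k(k+3)(\Dp-1)$.
\end{abstract}

\section{Introduction}

Different genes of the same species can have different evolutionary trees, for
instance because of hybridization. A rooted phylogenetic network reconciles such
trees by letting lineages merge at \emph{reticulations}. The \HN{} problem asks
how much merging is needed to accommodate a given collection of
trees~\cite{BGMS}. The trees may be nonbinary, and the network is then free to
resolve their multifurcations.

For two binary trees the problem is \textsf{NP}-hard~\cite{BShard}, but
fixed-parameter tractable in the reticulation number~$k$~\cite{BSfpt}.
Tractability extends to two nonbinary trees~\cite{LS,PK}. For any number of
binary trees, van Iersel and Linz~\cite{IL} found a kernel with $20k^2$ leaves.

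The general case, with $t$ trees of maximum outdegree $\Dp$, was treated by
bounded search in~\cite{KStowards}. Van Iersel, Kelk and
Scornavacca~\cite{IKS} then gave kernels with $4k(5k)^t$ and $20k^2(\Dp-1)$
leaves. Their first algorithm collapses common pendant subtrees and truncates
maximal common chains. It processes the chains in an order determined by the
number of trees in which they form a star, and each truncation is correct only
because the earlier ones have been exhausted. The proof uses the generator of a
network, two regrafting lemmas, an analysis of how truncation changes the parents
of leaves, and an algorithm for finding longest chains of each type. We know of
no other proof of these two bounds.

Here we derive both kernels from one rule, which is valid in every instance,
whether or not anything else has been reduced. Two ideas account for the
simplification. First, the rule requires every tree to separate either all or
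none of the consecutive pairs in a short sequence of leaves. The induction on the
number of trees then drops out of the algorithm and its correctness proof, and
survives only as a few lines in the size bound. Second, to put a deleted leaf
back, we find two leaves of the sequence that are connected in the network
without using any edge into a reticulation. The set of leaves below their lowest
common ancestor is trapped between two clusters of each separating tree. This one
observation replaces both regrafting lemmas, and treats pendant and non-pendant
chains alike. It also needs only $k+2$ leaves instead of~$5k$.

Several ingredients are borrowed. Moving a chain to a position found by the
pigeonhole principle, and the count of $4k-1$ paths in Lemma~\ref{lem:path}, come
from~\cite{IL}. The geometric scales in Lemma~\ref{lem:size} and the spacing
$\Dp-1$ in Theorem~\ref{thm:degree} follow~\cite{IKS}, and our span is a variant
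of a set used there to search for chains. The relation~$\preceq$ appears in work
on softwired clusters~\cite{KSI,KSclusters}. Deleting the edges that enter
reticulations is the usual passage from networks to agreement
forests~\cite{BGMS}. For the related maximum agreement forest problem on multiple
binary trees, chains were recently truncated to length at most
$\max\{k,3\}$~\cite{KMI}. We prove everything that we use from these papers.

\section{Preliminaries}

Let $X$ be a set of size $n\geq 2$. A \emph{tree} on $X$ is a rooted tree with
leaf set $X$ in which every non-leaf vertex has at least two children. Edges point
away from the root, and every vertex counts as its own ancestor. A \emph{cluster}
of a tree is the set of leaves below a \emph{non-leaf} vertex, so clusters have at
least two elements. Two leaves have the same parent exactly when they lie in the
same clusters. A tree $T'$ on $X$ \emph{refines} $T$ if contracting some of its
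edges gives $T$, or equivalently, if every cluster of $T$ is a cluster
of~$T'$~\cite{SS}. For $n\geq 3$, the tree $T-x$ arises from $T$ by deleting the
leaf $x$ and suppressing its parent if only one child remains. Its clusters are
the sets $C\setminus\{x\}$ of size at least two, where $C$ is a cluster of~$T$.
For a collection $\cT$ of trees we put $\cT-x=\{T-x: T\in\cT\}$.

A \emph{network} on $X$ is an acyclic directed graph $N=(V,E)$ with a unique
source, the root, in which the elements of $X$ label distinct sinks. A
\emph{reticulation} is a vertex $v$ with indegree $d^-(v)\geq2$. The
\emph{reticulation number} is
\[
r(N)=|E|-|V|+1=\sum_{v\text{ a reticulation}}(d^-(v)-1).
\]
The network \emph{displays} $T$ if it contains a subdivision of a refinement
of~$T$. We write $r(\cT)$ for the least reticulation number of a network that
displays every tree in~$\cT$.

\medskip
\noindent\textbf{Problem:} \HN\\
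\textbf{Instance:} A collection $\cT$ of $t\geq1$ trees on $X$ and an integer
$k\geq 1$.\\
\textbf{Question:} Does $r(\cT)\leq k$ hold?
\medskip

A \emph{kernel with at most $f$ leaves} is a polynomial-time algorithm that turns
an instance into an equivalent one with $|X|\leq f$. Our kernels increase none of
$k$, $t$ and~$\Dp$.

We recall two standard facts. A \emph{switching} of $N$ is a spanning tree $S$
obtained by keeping exactly one incoming edge at each non-root vertex. Let
$L_S(u)$ be the set of elements of $X$ that have $u$ as an ancestor in~$S$.

\begin{observation}\label{obs:switch}
$N$ displays $T$ if and only if $N$ has a switching $S$ such that every cluster of
$T$ has the form $L_S(u)$. We call such an $S$ a \emph{switching for}~$T$.
\end{observation}
\begin{proof}
The smallest subtree of a switching $S$ that connects $X$ is a subdivision of a
tree on $X$ whose clusters are the sets $L_S(u)$ of size at least two. Every
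subdivision in $N$ of a tree on $X$ arises in this way: extend it to a switching
by choosing an incoming edge for each non-root vertex of $N$ that does not have
one yet.
\end{proof}

A network is \emph{binary} if its root has outdegree~2, all its sinks are
labelled, and every non-root vertex has (indegree, outdegree) equal to $(1,0)$,
$(1,2)$ or $(2,1)$.

\begin{observation}\label{obs:binary}
Some binary network $N$ with $r(N)=r(\cT)$ displays $\cT$.
\end{observation}
\begin{proof}
Start with an optimal network. As long as possible, delete unlabelled sinks,
delete a root of outdegree~1, suppress vertices of indegree and outdegree~1, and
merge parallel edges. This loses no displayed tree and does not increase~$r$. Then
expand each vertex of a forbidden type into a binary tree that collects its
incoming edges, followed by a binary tree that distributes its outgoing edges.
This preserves $|E|-|V|$, and each switching extends to one with all of its former
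sets $L_S(u)$.
\end{proof}

In particular, $r(\cT)$ is the same as under the usual definition of a network,
which forbids unlabelled sinks and vertices of indegree and outdegree~1. Allowing
them saves us from tidying up after a construction.

\section{A kernel for a bounded number of trees}\label{sec:trees}

Fix an instance $(X,\cT,k)$ and put $\ell=k+2$. Unless a tree is specified, a
cluster means a cluster of any tree in~$\cT$. Let $x,y\in X$.
\begin{itemize}
\item We write $x\preceq y$ if every cluster that contains $x$ also contains~$y$.
This relation is reflexive and transitive.
\item An \emph{$(x,y)$-cluster} is a cluster that contains $y$ but not~$x$. The
set of trees that have an $(x,y)$-cluster is denoted by $\cT(x,y)$.
\item The set $\spn(x,y)$ is the union of $\{x,y\}$ and all differences
$C\setminus D$, where $C$ and $D$ are $(x,y)$-clusters of the same tree.
\end{itemize}
Thus, by definition,
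\begin{equation}\label{eq:agree}
\text{any two $(x,y)$-clusters of the same tree agree outside $\spn(x,y)$.}
\end{equation}
Informally, $x\preceq y$ says that every tree has a directed path, possibly of
length zero, from the parent of $x$ to the parent of~$y$. The span collects the
leaves that branch off at interior vertices of these paths.

\begin{definition}\label{def:ladder}
A \emph{ladder} is a sequence $(x_0,\dots,x_\ell)$ of leaves such that
\begin{enumerate}
\item[(a)] $x_0\preceq x_1\preceq\dots\preceq x_\ell$ and
$x_0\notin\{x_1,\dots,x_\ell\}$;
\item[(b)] $\cT(x_{i-1},x_i)=\cT(x_0,x_\ell)$ for $i=1,\dots,\ell$;
\item[(c)] the elements of $\spn(x_0,x_\ell)$ can be listed without repetition as
$x_0=y_1\preceq\dots\preceq y_p=x_\ell$.
\end{enumerate}
\end{definition}

The leaves $x_1,\dots,x_\ell$ need not be distinct. In particular, suppose that
$x\neq y$ form a \emph{common cherry}, that is, they have the same parent in every
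tree. Then $(x,y,\dots,y)$ is a ladder, since $\cT(x,y)=\emptyset$ and
$\spn(x,y)=\{x,y\}$. So we need no separate subtree reduction.

Our only rule deletes the first leaf of a ladder. Algorithm~\ref{alg} applies it
until $|X|\leq 4km$, where $m$ is a number to be chosen later.\footnote{For the
fixed no-instance, take $k=1$ and the trees $(((a,b),c),d)$ and $(((d,c),b),a)$.
Two binary trees displayed by a binary network with one reticulation differ only
in the position of one common pendant subtree. These two trees share no proper
cluster, and they still differ after any one leaf is removed.}

\begin{algorithm}[ht]
\DontPrintSemicolon
\While{$|X|>4km$}{
  \eIf{there is a ladder $(x_0,\dots,x_\ell)$}
  {replace $X$ by $X\setminus\{x_0\}$ and $\cT$ by $\cT-x_0$\;}
  {\Return a fixed no-instance\;}
}
\Return $(X,\cT,k)$\;
\caption{Kernelization with threshold $m$\label{alg}}
\end{algorithm}

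We show in turn that the rule is safe, that ladders can be found in polynomial
time, and that every large yes-instance has one.

\begin{lemma}\label{lem:safe}
If $n\geq3$ and $(x_0,\dots,x_\ell)$ is a ladder, then $r(\cT)\leq k$ if and only
if $r(\cT-x_0)\leq k$.
\end{lemma}
\begin{proof}
A network that displays $\cT$ displays $\cT-x_0$ once the label $x_0$ is erased.
Conversely, let $N'$ display $\cT-x_0$, with $r(N')\leq k$.

Deleting all edges that enter reticulations of $N'$ leaves a forest of at most
$k+1$ rooted trees, one for the root and one for each reticulation. Since
$\ell=k+2$, there are indices $1\leq i<j\leq\ell$ such that $x_i$ and $x_j$ lie in
the same component. Let $v$ be their lowest common ancestor in that component.
Every switching contains the forest, so
\begin{equation}\label{eq:lca}
\text{$v$ is the lowest common ancestor of $x_i$ and $x_j$ in every switching
of $N'$.}
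\end{equation}

Let $Y=\spn(x_0,x_\ell)=\{y_1,\dots,y_p\}$, listed as in~(c). Erase from $N'$ all
labels that belong to~$Y$. Add a directed path $w_1,\dots,w_p,v$ whose first $p$
vertices are new, and redirect to $w_1$ any edges that previously entered~$v$.
Give each $w_h$ a new leaf child labelled~$y_h$. The result is a network $N$
on~$X$. We added $2p$ vertices and $2p$ edges, so $r(N)=r(N')$.

We claim that $N$ displays each $T\in\cT$. Let $S'$ be a switching of $N'$ for
$T-x_0$. The same modification turns $S'$ into a switching $S$ of~$N$. Writing
$L'=L_{S'}$ and $L=L_S$, we have
\begin{equation}\label{eq:new}
L(w_h)=\{y_h,\dots,y_p\}\cup\bigl(L'(v)\setminus Y\bigr)\qquad(1\leq h\leq p).
\end{equation}
For a vertex $u$ of $N'$ we have $L(u)=L'(u)\cup Y$ if $u$ is a proper ancestor of
$v$ in $S'$, and $L(u)=L'(u)\setminus Y$ otherwise.

Let $C$ be a cluster of~$T$. Then $C\setminus\{x_0\}$ is a cluster of $T-x_0$ or a
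single leaf, so it equals $L'(u_C)$ for some vertex $u_C$ of~$N'$. By
Observation~\ref{obs:switch}, it suffices to show that $C$ is a value of~$L$.
Ancestors below are taken in~$S'$.

\emph{Case 1: $x_0\in C$.} By (a) and (c), $C$ contains $x_i$, $x_j$ and all
of~$Y$. So $u_C$ is an ancestor of $v$ by~\eqref{eq:lca}. Hence $C=L(u_C)$ if
$u_C\neq v$, and $C=L(w_1)$ if $u_C=v$.

\emph{Case 2: $x_\ell\notin C$.} By (a) and (c), $C$ contains neither $x_i$ nor
any element of~$Y$. So $u_C$ is not an ancestor of $v$, and $C=L(u_C)$.

\emph{Case 3: $C$ is an $(x_0,x_\ell)$-cluster.} By (b), $T$ has an
$(x_0,x_1)$-cluster $A$ and an $(x_{j-1},x_j)$-cluster~$B$. By (a), both are
$(x_0,x_\ell)$-clusters, $A$ contains $x_i$ and $x_j$, and $B$ contains $x_j$ but
not~$x_i$. By~\eqref{eq:lca}, $u_A$ is an ancestor of $v$, and $u_B$ lies on the
path from $v$ to~$x_j$. Therefore
\[
B=L'(u_B)\subseteq L'(v)\subseteq L'(u_A)=A .
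\]
By~\eqref{eq:agree} we have $B\setminus Y=C\setminus Y=A\setminus Y$, and so
$L'(v)\setminus Y=C\setminus Y$. By (c), $C\cap Y=\{y_h,\dots,y_p\}$ for
some~$h$. Now \eqref{eq:new} gives $C=L(w_h)$.
\end{proof}

\begin{lemma}\label{lem:find}
In $O(n^4(t+k))$ time one can find a ladder or determine that there is none.
\end{lemma}
\begin{proof}
There are fewer than $nt$ clusters, so $\preceq$ and all the sets $\cT(x,y)$ and
$\spn(x,y)$ can be computed in $O(n^4t)$ time. Try each ordered pair of distinct
leaves as $(x_0,x_\ell)$. Condition (c) depends only on this pair. It says that
any two elements of the span are comparable and that $x_0\preceq y\preceq x_\ell$
for each element~$y$. Conditions (a) and (b) ask for a walk of length $\ell$ from
$x_0$ to $x_\ell$ in the directed graph on $X$, loops allowed, with edge set
\[
\{(x,y): x\preceq y,\ y\neq x_0,\ \cT(x,y)=\cT(x_0,x_\ell)\}.
\]
Compute successively the vertices reachable from $x_0$ in exactly $1,\dots,\ell$
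steps. All this takes $O(n^2(t+k))$ time per pair.
\end{proof}

The next lemma supplies a long sequence of leaves along which conditions (a) and
(c) hold automatically.

\begin{lemma}\label{lem:path}
Suppose that $r(\cT)\leq k$, that $\cT$ has no common cherry, and that $n>4km$ for
an integer $m\geq k$. Then there are distinct leaves
$z_0\preceq z_1\preceq\dots\preceq z_m$ such that
$\spn(z_i,z_j)\subseteq\{z_i,\dots,z_j\}$ whenever $i<j$. Consequently, every
subsequence with $\ell+1$ terms that satisfies \textup{(b)} is a ladder.
\end{lemma}
\begin{proof}
Let $N$ be a binary network with $r\leq k$ reticulations that displays~$\cT$. Two
leaves with the same parent in $N$ would lie in the same clusters, by
Observation~\ref{obs:switch}, and would form a common cherry. So all leaves of $N$
have different parents.

Let $s$ be the number of vertices of outdegree~2. Counting the edges by their
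tails and by their heads gives $2s+r=(s-1)+2r+n$, so $s=n+r-1$. Call a vertex of
outdegree~2 a \emph{carrier} if it has a leaf child, and a \emph{fork} otherwise.
There are at least $n-r$ carriers, and hence at most $2r-1$ forks. The carriers
induce disjoint directed paths, and the last vertex of each path has an edge to a
reticulation or a fork. So there are at most $2r+(2r-1)\leq4k-1$ paths. Since
$n-r>(4k-1)m$, one of them has $m+1$ consecutive vertices $v_0,\dots,v_m$. Let
$z_h$ be the leaf child of~$v_h$.

Let $T\in\cT$, let $S$ be a switching for $T$, and let $i<j$. The path
$v_0,\dots,v_m$ and its leaf edges belong to $S$, because none of these edges
enters a reticulation. A cluster $L_S(u)$ of $T$ contains $z_h$ exactly when $u$
is an ancestor of $v_h$ in~$S$. So if it contains $z_i$, then it contains~$z_j$.
If it contains $z_j$ but not $z_i$, then $u\in\{v_{i+1},\dots,v_j\}$, and any two
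such clusters differ only within $\{z_{i+1},\dots,z_{j-1}\}$. As $T$ was
arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:size}
If $\cT$ has at most $t$ trees, $r(\cT)\leq k$ and $n>4k\ell^t$, then $\cT$ has a
ladder.
\end{lemma}
\begin{proof}
A common cherry gives a ladder, so assume that there is none. Take
$z_0,\dots,z_m$ from Lemma~\ref{lem:path} with $m=\ell^t$. Let $q\geq0$ be the
least integer such that
\[
|\cT(z_i,z_{i+\ell^q})|\leq q\qquad\text{for some $i$ with }0\leq i\leq m-\ell^q,
\]
and fix such an~$i$. The integer $q$ exists because $q=t$ qualifies. It is
positive, since otherwise $z_i$ and $z_{i+1}$ would form a common cherry.

Put $x_h=z_{i+h\ell^{q-1}}$ for $h=0,\dots,\ell$. By the minimality of $q$, each
set $\cT(x_{h-1},x_h)$ has at least $q$ members. Since $x_0\preceq x_{h-1}$ and
$x_h\preceq x_\ell$, it is contained in $\cT(x_0,x_\ell)$, which has at most $q$
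members. So the two sets are equal, and (b) holds.
\end{proof}

\begin{theorem}\label{thm:trees}
On $t$ trees, \HN{} has a kernel with at most $4k(k+2)^t\leq4k(5k)^t$ leaves. It
can be computed in time polynomial in the input size, even when $t$ is unbounded.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} with $m=(k+2)^t$. Each deletion preserves the answer by
Lemma~\ref{lem:safe}. By Lemma~\ref{lem:size}, the fixed no-instance is returned
only when the answer is no. The loop is entered only if $k<n$, and it is executed
at most $n$ times. By Lemma~\ref{lem:find} it takes $O(n^5(t+k))$ time in total.
\end{proof}

\section{A kernel for bounded outdegrees}

The second kernel needs only a different threshold.

\begin{theorem}\label{thm:degree}
On any number of trees with outdegrees at most $\Dp$, \HN{} has a kernel with at
most $4k(k+3)(\Dp-1)\leq20k^2(\Dp-1)$ leaves.
\end{theorem}
\begin{proof}
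Put $d=\Dp-1$ and run Algorithm~\ref{alg} with $m=(\ell+1)d$. Deleting a leaf
increases no outdegree. As in Theorem~\ref{thm:trees}, it therefore suffices to
find a ladder in a yes-instance with $n>4km$, and we may assume that there is no
common cherry.

Take $z_0,\dots,z_m$ from Lemma~\ref{lem:path} and put $x_h=z_{hd}$ for
$h=0,\dots,\ell$. Suppose that some tree $T\in\cT$ has no
$(x_{h-1},x_h)$-cluster. Then the $\Dp$ leaves
$z_{(h-1)d}\preceq\dots\preceq z_{hd}$ lie in the same clusters of $T$, so they
have the same parent. That parent has no other child, so these leaves form a
cluster. This cluster contains $z_{hd}$ but not $z_m$, contrary to
$z_{hd}\preceq z_m$. Hence $\cT=\cT(x_{h-1},x_h)\subseteq\cT(x_0,x_\ell)$ for
$h=1,\dots,\ell$, and (b) holds.
\end{proof}

\section{Discussion and open problems}

The two kernels use the same rule, so one run of Algorithm~\ref{alg} with the
smaller threshold achieves both bounds. For binary trees the bound is $4k^2+12k$,
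compared with $20k^2$ in~\cite{IL}. The $O(n^5(t+k))$ time bound also improves on
the $O(n^7t)$ stated in~\cite{IKS}. We have not revisited the separate
$n^{f(k)}t$-time exact algorithm of that paper.

The choice of the vertex $v$ in Lemma~\ref{lem:safe} matters, even for pendant
chains. The network $((a,y),(b,c))$ displays the tree $(a,y,(b,c))$, in which
$(a,b,c)$ is a pendant chain in the sense of~\cite{IKS}. Regrafting this chain
above the parent of $a$ gives $(a,(b,(c,y)))$, which lacks the cluster $\{b,c\}$.
So the regrafting lemma for pendant chains (Lemma~4 in the arXiv version
of~\cite{IKS}) needs an extra hypothesis when the chain is not a star. The
kernelization theorems of~\cite{IKS} stand, as they follow from
Theorems~\ref{thm:trees} and~\ref{thm:degree}.

To our knowledge, it is still open whether \HN{} is fixed-parameter tractable in
$k$ alone, as asked in~\cite{KStowards,IKS}. One may also ask for a kernel of size
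polynomial in $k$ and~$t$. In the proof above, the exponential dependence on $t$
arises only in Lemma~\ref{lem:size}.

\end{document}
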